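\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
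\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\title[The classification of symmetric prime ideals]{A short proof of the classification of symmetric prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagpal and Snowden classified the $\fS$-primes of the polynomial ring in infinitely many variables, where $\fS$ is the infinite symmetric group, and determined the containments among them. We give short, self-contained proofs of both theorems, over an arbitrary coefficient ring. The main observation is that the quotient by an $\fS$-prime contains a non-zero element whose annihilator can be written down explicitly. The only tools are long division, the Vandermonde determinant, the Chinese remainder theorem, and the existence of associated primes.
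\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The infinite symmetric group $\fS$ acts on $R=\bC[\xi_1,\xi_2,\ldots]$ by permuting the variables. By a theorem of Cohen \cite{cohen}, every $\fS$-stable ideal of $R$, or \defi{$\fS$-ideal}, is generated by finitely many orbits. In this setting the role of prime ideals is played by the \defi{$\fS$-primes}: the proper $\fS$-ideals that contain a product $\fa\fb$ of $\fS$-ideals only if they contain one of the factors. They can be far from prime, as the example $\langle \xi_i^2 \rangle_{i \ge 1}$ shows. Nagpal and Snowden classified the radical $\fS$-primes in \cite{svar}. In \cite{sideals} they classified all $\fS$-primes and found the containments among them. The purpose of this paper is to give short proofs of these two main theorems of \cite{sideals}. We work over $\bC$ in the introduction, and over an arbitrary commutative ring afterwards.

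\subsection{The ideals $\fP(\lambda,e;Z)$}

Choose multiplicities $\lambda_1,\ldots,\lambda_r \in \{1,2,\ldots,\infty\}$, at least one of them infinite. Choose positive integer weights $e_1,\ldots,e_r$, with $e_\alpha=1$ whenever $\lambda_\alpha$ is finite. Finally, choose an irreducible closed subvariety $Z$ of the space of $r$-tuples of distinct complex numbers. Then $\fP(\lambda,e;Z)$ is the intersection of the ideals
\[
\langle (\xi_i-z_{\pi(i)})^{e_{\pi(i)}} \rangle_{i \ge 1},
\]
where $z$ runs over $Z$, and $\pi$ runs over the functions $\{1,2,\ldots\} \to \{1,\ldots,r\}$ taking each value $\alpha$ at most $\lambda_\alpha$ times.

\subsection{The classification theorem}

Our first goal is the following result of \cite{sideals}.

\begin{theorem}[Theorem~\ref{thm:class}] \label{mainthm}
The non-zero $\fS$-primes of $R$ are exactly the ideals $\fP(\lambda,e;Z)$. The ideal determines $(\lambda,e;Z)$ up to a permutation of $\{1,\ldots,r\}$.
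\end{theorem}

The original proof begins by identifying the radical of an $\fS$-prime $\fp$, using the main theorem of \cite{svar}. It then recovers $\fp$ from a formal neighborhood, using Cohen's theorem and a theorem on supports of equivariant modules \cite[Theorem~9.6]{svar}. That neighborhood is analyzed through an ideal contraction, computed separately in characteristics $0$ and $p$, and a general theory of equivariant primes under nilpotent extensions and passage to subgroups.

We use none of these results. Our starting point is that $\fp$ can be recovered from the annihilator of any non-zero $g \in R/\fp$, by intersecting its $\fS$-translates. We are therefore free to choose a convenient $g$. Among all polynomial relations in $R/\fp$ satisfied by a variable over the preceding variables, take one of least degree $n$. The Vandermonde determinant turns it into a \emph{monic} relation of degree $n$, valid after multiplication by a suitable $g \ne 0$. Minimality of $n$ and long division then give
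\[
\ann(g)=\fr R+\langle H(\xi_j) \rangle_{j>m},
\]
where $\fr$ is an ideal of $\bC[\xi_1,\ldots,\xi_m]$, which we can arrange to be prime, and $H(x)$ is the product of $x-\xi_i$ over $n$ of the indices $i \le m$. The data $(\lambda,e;Z)$ can be read off from $\fr$ and $H$. In particular, the weights are the multiplicities of the roots of $H$ modulo $\fr$.

\subsection{The containment theorem}

Long division also gives the second main theorem of \cite{sideals}.

\begin{theorem}[Theorem~\ref{thm:contain}] \label{mainthm2}
We have $\fP(\lambda,e;Z) \subset \fP(\mu,d;Y)$ if and only if there is a map $\phi$, from a subset $\cE$ of the indices of $\lambda$ to the indices of $\mu$, such that
\[
\mu_\beta \le \sum_{\phi(\alpha)=\beta} \lambda_\alpha \quad \text{for all $\beta$}, \qquad
d_\beta \le \sum_{\phi(\alpha)=\beta,\ \lambda_\alpha=\infty} e_\alpha \quad \text{whenever $\mu_\beta=\infty$},
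\]
and such that, for all $y \in Y$, the point $(y_{\phi(\alpha)})_{\alpha \in \cE}$ lies in the closure of the projection of $Z$ to $\bC^{\cE}$.
\end{theorem}

The ``if'' direction says that weights add when points collide, and it occupies \cite[\S\S 6.4--6.9]{sideals}. Here it is a consequence of one remark: the remainder of a polynomial upon division by $(x-t_1)^{e_1}(x-t_2)^{e_2}$ depends polynomially on $t_1$ and $t_2$, even where $t_1=t_2$.

\subsection{Relation to earlier work}

Both theorems, and the ideals $\fP(\lambda,e;Z)$, are due to Nagpal and Snowden, and we know of no proofs other than theirs. What is new here is the argument of \S\ref{s:class} and that of \S\ref{ss:suff}. The following ideas come from elsewhere.
\begin{itemize}
\item The proof that $\fP(\lambda,e;Z)$ is $\fS$-prime is that of \cite[\S\S 3.6--3.8]{sideals}. Our \S\ref{ss:nec} is a streamlined form of \cite[\S 6.3]{sideals}, and uses the same product of discriminants.
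\item Discriminants are extracted from symmetric ideals, by skew-symmetrization, in \cite[Proposition~2.6]{svar} and \cite[\S 6.8]{sideals}. Lemma~\ref{lem:monic} is a variant of this.
\item Fixing finitely many variables and exploiting an equation of least degree is a familiar technique; see \cite{draisma}. The closest relative of Lemma~\ref{lem:ann} that we know is the shift theorem of Draisma, Eggermont, and Farooq \cite[\S 3]{def}, which puts a symmetric scheme in product form after a shift and a localization. We cannot localize, since our element $g$ may be nilpotent. We use the module generated by $g$ instead.
\end{itemize}
We do not revisit the results of \cite{sideals} on generators or on the topology of the equivariant spectrum. For recent work on equivariant modules that is guided by the classification, see \cite{nsy}.

\subsection{Outline}

In \S\ref{s:ring} we define the ideals $\fP(\lambda,e;Z)$ in general and show that they are $\fS$-prime. In \S\ref{s:class} we show that they account for all $\fS$-primes not extended from the coefficient ring. In \S\ref{s:contain} we prove the containment theorem, and deduce the uniqueness of $(\lambda,e;Z)$.

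\subsection{Notation and conventions}

Rings are commutative and unital. From now on we use the following notation.
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[ $A$ ] an arbitrary ring, not necessarily noetherian
\item[ $R$, $R_N$ ] the rings $A[\xi_1,\xi_2,\ldots]$ and $A[\xi_1,\ldots,\xi_N]$
\item[ ${[N]}$ ] the set $\{1,\ldots,N\}$; similarly $[\infty]=\{1,2,\ldots\}$
\item[ $\fS$ ] the group of finitely supported permutations of $[\infty]$, with $\sigma\xi_i=\xi_{\sigma(i)}$
\item[ $\bA^{\cI}$ ] the scheme $\Spec A[t_\alpha]_{\alpha \in \cI}$, for a finite set $\cI$
\item[ $\bU^{\cI}$ ] the open subscheme of $\bA^{\cI}$ where the $t_\alpha-t_\beta$, $\alpha \ne \beta$, are invertible
\item[ $\Delta_J$ ] the discriminant $\prod_{i,j \in J,\ i<j}(\xi_j-\xi_i)$ of a finite set $J \subset [\infty]$
\end{description}
Points are scheme-theoretic. A point $z \in \bU^{\cI}$ has a residue field $\kappa(z)$ and distinct coordinates $z_\alpha \in \kappa(z)$. Recall that $\Delta_J$ is the determinant of the Vandermonde matrix $(\xi_i^k)$, with $i \in J$ and $0 \le k<\#J$. Its non-zero coefficients are $\pm 1$, and it has degree less than $\#J$ in each variable.

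\section{The infinite polynomial ring} \label{s:ring}

This section sets up long division in $R$ and records the basic properties of $\fP(\lambda,e;Z)$.

\subsection{Remainders}

Let $C$ be a ring, and let $F_\bullet=(F_1,F_2,\ldots)$ be a sequence of monic non-constant polynomials in $C[x]$. Dividing in one variable at a time, we see that each $f \in C[\xi_1,\xi_2,\ldots]$ is congruent modulo $\langle F_i(\xi_i) \rangle_{i \ge 1}$ to a unique polynomial having degree less than $\deg F_i$ in $\xi_i$ for all $i$. We call it the \defi{remainder} of $f$. By uniqueness, taking remainders commutes with every ring homomorphism $C \to C'$. If $f$ involves only $\xi_1,\ldots,\xi_N$, then the division uses only $F_1,\ldots,F_N$.

When $C$ is a field equipped with a homomorphism from $A$, we put
\[
\fJ(F_\bullet)=\ker\big( R \to C[\xi_1,\xi_2,\ldots]/\langle F_i(\xi_i) \rangle_{i \ge 1} \big).
\]
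This is the ideal of elements of $R$ whose remainder over $C$ is zero. Two properties are immediate:
\begin{enumerate}[(J1)]
\item If $f \in R_N \cap \fJ(F_\bullet)$ and $G_i$ divides $F_i$ for all $i \le N$, then $f \in \fJ(G_\bullet)$.
\item For $\sigma \in \fS$, we have $\sigma f \in \fJ(F_\bullet)$ if and only if $f \in \fJ(F_{\sigma(1)},F_{\sigma(2)},\ldots)$.
\end{enumerate}

\subsection{The $\fP$ ideals}

An \defi{$\infty$-composition} on a finite set $\cI$ is a function $\lambda \colon \cI \to \{1,2,\ldots,\infty\}$ that takes the value $\infty$. A \defi{reduced weighting} for $\lambda$ is a function $e \colon \cI \to \{1,2,\ldots\}$ with $e_\alpha=1$ whenever $\lambda_\alpha<\infty$. Fix such $\lambda$ and $e$, and a subset $Z \subset \bU^{\cI}$.

A \defi{$\lambda$-labeling} is a function $\pi \colon [\infty] \to \cI$ with $\#\pi^{-1}(\alpha) \le \lambda_\alpha$ for all $\alpha$. Any function $[N] \to \cI$ obeying these bounds extends to a $\lambda$-labeling. For a $\lambda$-labeling $\pi$ and $z \in \bU^{\cI}$, put
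\[
\fq_{\pi,z}=\fJ(F_\bullet), \qquad \text{where } F_i=(x-z_{\pi(i)})^{e_{\pi(i)}} \in \kappa(z)[x].
\]
Equivalently, $\fq_{\pi,z}$ is the kernel of the homomorphism
\[
R \to T_{\pi,z}=\kappa(z)[\epsilon_1,\epsilon_2,\ldots]/\langle \epsilon_i^{e_{\pi(i)}} \rangle_{i \ge 1}, \qquad \xi_i \mapsto z_{\pi(i)}+\epsilon_i.
\]
We write $\pi^*z$ for the point of $\Spec R$ with coordinates $z_{\pi(i)}$.

\begin{definition}
The ideal $\fP(\lambda,e;Z)$ is the intersection of the $\fq_{\pi,z}$ over all $\lambda$-labelings $\pi$ and all $z \in Z$.
\end{definition}

Two triples $(\lambda,e;Z)$ are \defi{isomorphic} if some bijection of index sets carries one to the other. Isomorphic triples clearly define the same ideal.

\begin{proposition} \label{prop:basic}
Put $\fP=\fP(\lambda,e;Z)$, and fix $\pi$ with $\#\pi^{-1}(\alpha)=\lambda_\alpha$ for all $\alpha$.
\begin{enumerate}[(a)]
\item We have $\fP=\bigcap_{\sigma \in \fS} \bigcap_{z \in Z} \sigma\fq_{\pi,z}$. In particular, $\fP$ is an $\fS$-ideal.
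\item The ideal $\fP$ depends only on the closure of $Z$ in $\bU^{\cI}$.
\item If $Z$ is irreducible, then $\fP$ is $\fS$-prime.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (J2), we have $\sigma^{-1}\fq_{\pi,z}=\fq_{\pi \circ \sigma,z}$. Given $N$, every $\lambda$-labeling agrees on $[N]$ with some $\pi \circ \sigma$. Now apply (J1).

(b) Given $f \in R$, take its remainder modulo the $(\xi_i-t_{\pi(i)})^{e_{\pi(i)}}$ over the ring $A[t_\alpha]_{\alpha \in \cI}$. Then $f \in \fq_{\pi,z}$ if and only if the coefficients of this remainder vanish at $z$. This is a closed condition on $z$.

(c) By (b), we may assume $Z=\{z\}$. Clearly $1 \notin \fP$. Let $\fa$ and $\fb$ be $\fS$-ideals not contained in $\fP$. By (a), there are $f \in \fa$ and $g \in \fb$ with non-zero images in $T_{\pi,z}$. Since $e$ is reduced, these images involve only those $\epsilon_i$ with $i$ in an infinite fiber of $\pi$. After applying to $g$ a permutation preserving each fiber, we may thus assume that the two images involve disjoint sets of variables. Their product is then non-zero, so $\fa\fb \not\subset \fP$.
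\end{proof}

\begin{remark}
The formula in (a) is the definition used in \cite[\S 3.8]{sideals}. For $A=\bC$, part (b) lets us restrict to the closed points of a closed set $Z$. This gives the definition in our introduction and, by Taylor's formula, the one by derivatives in \cite[\S 1.3]{sideals}.
\end{remark}

\subsection{Two lemmas}

The first lemma handles many labelings at once.

\begin{lemma} \label{lem:crt}
Let $z \in Z$, and let $F_1,F_2,\ldots \in \kappa(z)[x]$ be monic non-constant divisors of $\prod_\alpha (x-z_\alpha)^{e_\alpha}$. Suppose that each $z_\alpha$ is a root of $F_i$ for at most $\lambda_\alpha$ values of $i$. Then $\fP(\lambda,e;Z) \subset \fJ(F_\bullet)$.
\end{lemma}

\begin{proof}
Let $f \in \fP(\lambda,e;Z) \cap R_N$. The Chinese remainder theorem, applied in each variable, gives
\[
\kappa(z)[\xi_1,\ldots,\xi_N]/\langle F_i(\xi_i) \rangle_{i \le N}
= \prod_\pi \kappa(z)[\xi_1,\ldots,\xi_N]/\langle (\xi_i-z_{\pi(i)})^{k_{i,\pi}} \rangle_{i \le N}.
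\]
Here $\pi \colon [N] \to \cI$ runs over the ways to pick a root $z_{\pi(i)}$ of each $F_i$, and $k_{i,\pi} \le e_{\pi(i)}$ is the multiplicity of that root. By hypothesis each such $\pi$ extends to a $\lambda$-labeling, so $f$ vanishes in each factor.
\end{proof}

The second lemma, which concerns a single labeling, is needed only for uniqueness and for containments.

\begin{lemma} \label{lem:jet}
Let $\pi$ be a $\lambda$-labeling, let $z \in \bU^{\cI}$, let $u \in R_N$, and put $c=N \max_\alpha e_\alpha$.
\begin{enumerate}[(a)]
\item If $u$ vanishes at $\pi^*z$, then $u^c \in \fq_{\pi,z}$. Otherwise, $u$ maps to a unit of $T_{\pi,z}$.
\item If $\pi$ takes some value $\alpha$ more than $e_\alpha$ times on the finite set $J$, then $\Delta_J \in \fq_{\pi,z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of $u$ in $T_{\pi,z}$ is $u(\pi^*z)$ plus an element of $\langle \epsilon_1,\ldots,\epsilon_N \rangle$, and the $c$th power of this ideal is zero.

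(b) Choose $J' \subset J \cap \pi^{-1}(\alpha)$ of size $e_\alpha+1$. Then $\Delta_{J'}$ divides $\Delta_J$. Its image in $T_{\pi,z}$ is the Vandermonde determinant of the $\epsilon_i$ with $i \in J'$, whose last column $(\epsilon_i^{e_\alpha})$ is zero.
\end{proof}

\section{Classification of $\fS$-primes} \label{s:class}

We now prove the existence part of the classification theorem, in three steps.

\subsection{Statement of results}

Over a general coefficient ring, the theorem reads as follows.

\begin{theorem} \label{thm:class}
The $\fS$-primes of $R$ are exactly the following ideals:
\begin{enumerate}[(a)]
\item the ideals $\fc R$, where $\fc$ is a prime of $A$;
\item the ideals $\fP(\lambda,e;Z)$, where $\lambda$ is an $\infty$-composition on a finite set $\cI$, $e$ is a reduced weighting, and $Z \subset \bU^{\cI}$ is irreducible and closed.
\end{enumerate}
No ideal is of both kinds, and in (b) the ideal determines $(\lambda,e;Z)$ up to isomorphism.
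\end{theorem}

The ideals in (b) are those called finitary in \cite{sideals}. They are $\fS$-prime by Proposition~\ref{prop:basic}, and those in (a) are $\fS$-stable primes, hence $\fS$-prime. The last sentence of the theorem is proved in \S\ref{ss:unique}. Here we show that the list is complete.

Fix an $\fS$-prime $\fp$. Put $B=R/\fp$, and let $B_m$ be the image of $R_m$ in $B$. Primality enters only through the following observation.

\begin{lemma} \label{lem:prime}
If $g \in B$ is non-zero, then every $\fS$-ideal contained in $\ann_R(g)$ is contained in $\fp$. In particular, $B_0$ is a domain and $B$ is a torsion-free $B_0$-module.
\end{lemma}

\begin{proof}
An $\fS$-ideal $\fa$ that kills $g$ kills every $\sigma g$. Hence $\fa\fb \subset \fp$, where $\fb \not\subset \fp$ is the $\fS$-ideal generated by a lift of $g$, and so $\fa \subset \fp$. For the second statement, take $\fa=aR$ with $a \in A$.
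\end{proof}

\subsection{Step 1: independence}

Consider all pairs $(l,P)$ where $l \ge 0$ and $P \in B_l[x]$ is a non-zero polynomial with $P(\xi_{l+1})=0$ in $B$. Let $n \ge 1$ be the least degree of such a $P$, with $n=\infty$ if there is none.

\begin{lemma} \label{lem:indep}
For every $m \ge 0$, the monomials in $\xi_{m+1},\xi_{m+2},\ldots$ with all exponents less than $n$ are linearly independent over $B_m$ in $B$.
\end{lemma}

\begin{proof}
Take a linear relation involving only $\xi_{m+1},\ldots,\xi_{l+1}$. View it as a polynomial in $\xi_{l+1}$ of degree less than $n$, with coefficients in $B_l$. By the definition of $n$, these coefficients vanish. They are relations of the same kind in fewer variables, so we conclude by induction.
\end{proof}

If $n=\infty$, then the case $m=0$ says that $B$ is the polynomial ring over the domain $B_0$. Thus $\fp=(\fp \cap A)R$, and we are in case (a). From now on, assume $n<\infty$.

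\subsection{Step 2: a monic relation}

Fix a pair $(l,P)$ with $P=a_0+a_1x+\cdots+a_nx^n$ and $a_n \ne 0$. Put
\[
m=l+n, \qquad J=\{l+1,\ldots,m\}, \qquad H(x)=\prod_{i \in J}(x-\xi_i) \in R_m[x].
\]

\begin{lemma} \label{lem:monic}
There is an element $g \in B_m$ whose annihilator $\fr$ in $R_m$ is a prime ideal, and which satisfies $gH(\xi_j)=0$ for all $j>m$.
\end{lemma}

\begin{proof}
For $i>l$, the transposition of $l+1$ and $i$ fixes $B_l$ pointwise, so $P(\xi_i)=0$. Hence, for $j>m$, the Vandermonde matrix of $J \cup \{j\}$ kills the column vector $(a_0,\ldots,a_n)$. Multiplying by the adjugate matrix gives
\[
0=a_n\Delta_{J \cup \{j\}}=a_n\Delta_J \cdot H(\xi_j).
\]
On the other hand, $a_n\Delta_J \ne 0$ by Lemma~\ref{lem:indep} applied over $B_l$, since $\Delta_J$ has degree less than $n$ in each variable and has coefficients $\pm 1$.

It remains to find an element of the non-zero module $M=B_m \cdot a_n\Delta_J$ with prime annihilator in $R_m$. Let $L=\Frac(B_0)$. By Lemma~\ref{lem:prime}, $M$ embeds in $L \otimes_{B_0} M$, which is a module over the noetherian ring $L[\xi_1,\ldots,\xi_m]$. Every non-zero module over a noetherian ring contains an element with prime annihilator \cite[Theorem~6.1]{matsumura}. Clearing denominators, we may take this element $g$ to lie in $M$. Its annihilator in $R_m$ is the contraction of a prime, and so is prime.
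\end{proof}

\subsection{Step 3: the annihilator}

Let $K=\Frac(R_m/\fr)$, let $b_1,\ldots,b_m \in K$ be the images of $\xi_1,\ldots,\xi_m$, and let $F=\prod_{i \in J}(x-b_i)$ be the image of $H$ in $K[x]$. Put
\[
F_\bullet=(x-b_1,\ \ldots,\ x-b_m,\ F,\ F,\ \ldots).
\]

\begin{lemma} \label{lem:ann}
We have $\ann_R(g)=\fJ(F_\bullet)$.
\end{lemma}

\begin{proof}
Regard $f \in R$ as a polynomial in $\xi_{m+1},\xi_{m+2},\ldots$ over $R_m$, and let $\sum_\nu r_\nu \xi^\nu$ be its remainder modulo the $H(\xi_j)$ with $j>m$. Thus $r_\nu \in R_m$, and all exponents in $\xi^\nu$ are less than $n$. By Lemma~\ref{lem:monic}, we have
\[
gf=\sum_\nu (gr_\nu)\,\xi^\nu, \qquad gr_\nu \in B_m.
\]
By Lemma~\ref{lem:indep}, this vanishes if and only if every $r_\nu$ lies in $\fr$, that is, if and only if $\sum_\nu r_\nu(b_1,\ldots,b_m)\,\xi^\nu$ is zero over $K$. The last polynomial is the remainder of $f$ with respect to $F_\bullet$.
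\end{proof}

\subsection{Completion of the proof}

Let $(z_\alpha)_{\alpha \in \cI}$ list the distinct elements among $b_1,\ldots,b_m$. They are the coordinates of a point $z \in \bU^{\cI}$ with residue field $K$. Let $Z$ be its closure, and define $\lambda$ and $e$ as follows.
\begin{itemize}
\item If $z_\alpha$ is a root of $F$, then $\lambda_\alpha=\infty$ and $e_\alpha$ is the multiplicity of this root.
\item Otherwise, $\lambda_\alpha$ is the number of $i \le m$ with $b_i=z_\alpha$, and $e_\alpha=1$.
\end{itemize}
The first case does occur, since $n \ge 1$. We claim that $\fp$ equals $\fP=\fP(\lambda,e;\{z\})$, which is $\fP(\lambda,e;Z)$ by Proposition~\ref{prop:basic}(b).

The sequence $F_\bullet$ satisfies the hypotheses of Lemma~\ref{lem:crt}, so $\fP \subset \fJ(F_\bullet)=\ann_R(g)$. Hence $\fP \subset \fp$ by Lemma~\ref{lem:prime}.

Conversely, let $f \in \fp \cap R_N$, and let $\pi$ be a $\lambda$-labeling. By the definition of $\lambda$, we can choose $\sigma \in \fS$ such that, for each $i \le N$,
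\[
\sigma(i)>m \ \text{ if $\lambda_{\pi(i)}=\infty$}, \qquad
\sigma(i) \le m \text{ and } b_{\sigma(i)}=z_{\pi(i)} \ \text{ if $\lambda_{\pi(i)}<\infty$}.
\]
In both cases $(x-z_{\pi(i)})^{e_{\pi(i)}}$ divides $F_{\sigma(i)}$. Since $\sigma f \in \fp \subset \ann_R(g)=\fJ(F_\bullet)$, properties (J2) and (J1) give $f \in \fq_{\pi,z}$. Thus $\fp \subset \fP$, and the list in Theorem~\ref{thm:class} is complete. \qed

\begin{example}
Take $A=\bC$.
\begin{enumerate}[(a)]
\item Let $\fp=\langle \xi_i^2 \rangle_{i \ge 1}$. Then $n=2$, and we can take $l=0$ and $P=x^2$. A suitable multiple of $a_n\Delta_J=\xi_2-\xi_1$ is the nilpotent element $g=\xi_1\xi_2$. We find $b_1=b_2=0$ and $F=x^2$, so $\lambda=(\infty)$, $e=(2)$, and $z=0$.
\item Let $\fp=\langle \xi_i^2-\xi_i,\ \xi_i\xi_j \rangle_{i \ne j}$. Then $n=1$, and we can take $l=1$, $P=\xi_1x$, and $g=\xi_1$. We find $(b_1,b_2)=(1,0)$ and $F=x$, so $\lambda=(\infty,1)$, $e=(1,1)$, and $z=(0,1)$. The finite part of $\lambda$ comes from the leading coefficient of $P$.
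\end{enumerate}
\end{example}

\section{Containments} \label{s:contain}

This section relies only on \S\ref{s:ring}. We prove the containment theorem, and use it to finish the proof of Theorem~\ref{thm:class}.

\subsection{Statement of results}

Let $\lambda$ and $\mu$ be $\infty$-compositions on $\cI$ and $\cK$, with reduced weightings $e$ and $d$. Let $Z \subset \bU^{\cI}$ and $Y \subset \bU^{\cK}$ be any subsets. Following \cite[\S 6.1]{sideals}, a pair consisting of a subset $\cE \subset \cI$ and a map $\phi \colon \cE \to \cK$ is called \defi{good} if:
\begin{enumerate}[(G1)]
\item $\mu_\beta \le \sum_{\phi(\alpha)=\beta} \lambda_\alpha$ for every $\beta \in \cK$;
\item $d_\beta \le \sum_{\phi(\alpha)=\beta,\ \lambda_\alpha=\infty} e_\alpha$ for every $\beta \in \cK$ with $\mu_\beta=\infty$.
\end{enumerate}
Write $Z_\cE$ for the closure of the projection of $Z$ to $\bA^{\cE}$. For $y \in \bU^{\cK}$, write $\phi^*y$ for the point $(y_{\phi(\alpha)})_{\alpha \in \cE}$ of $\bA^{\cE}$. Let $\Theta(Z)$ be the set of $y \in \bU^{\cK}$ such that $\phi^*y \in Z_\cE$ for some good pair $(\cE,\phi)$.

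\begin{theorem} \label{thm:contain}
The containments $\fP(\lambda,e;Z) \subset \fP(\mu,d;Y)$ and $Y \subset \Theta(Z)$ are equivalent.
\end{theorem}

The set $\Theta(Z)$ is a finite union of closed sets, one for each good pair. An irreducible $Y \subset \Theta(Z)$ therefore lies in one of them, and this gives Theorem~\ref{mainthm2}.

Both containments can be tested one point of $Y$ at a time, so in the proof we take $Y=\{y\}$. For a $\mu$-labeling $\rho$, the ideal $\fq_{\rho,y}$ is formed using the weighting $d$.

\subsection{Necessity} \label{ss:nec}

Suppose that $\fP(\lambda,e;Z) \subset \fP(\mu,d;\{y\})$. Let $s$ be an integer greater than the sum of the finite $\lambda_\alpha$. Choose $N$ and a $\mu$-labeling $\rho$ such that $[N] \cap \rho^{-1}(\beta)$ has size $\mu_\beta$ if $\mu_\beta<\infty$, and size $sd_\beta$ if $\mu_\beta=\infty$. In the second case, split this set into $s$ \defi{blocks} of size $d_\beta$. Let $D \in R_N$ be the product of the discriminants of all the blocks. It has coefficients $\pm 1$ and degree less than $d_{\rho(i)}$ in $\xi_i$. It is thus its own remainder, and $D \notin \fq_{\rho,y}$.

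\begin{lemma} \label{lem:label}
There is a $\lambda$-labeling $\pi$ with the following two properties:
\begin{enumerate}[(a)]
\item $D \notin \fq_{\pi,z}$ for some $z \in Z$;
\item every $u \in R_N$ that vanishes at $\pi^*z$ for all $z \in Z$ also vanishes at $\rho^*y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties depend only on the restriction of $\pi$ to $[N]$, for which there are finitely many possibilities. If the lemma fails, then for each restriction satisfying (a) we can pick an element $u$ violating (b). Let $v$ be the product of these elements. By Lemma~\ref{lem:jet}(a), we have $v^cD \in \fq_{\pi,z}$ for all $\pi$ and all $z \in Z$. Hence $v^cD \in \fP(\lambda,e;Z) \subset \fq_{\rho,y}$. But $v$ maps to a unit of $T_{\rho,y}$, by the same lemma, so $D \in \fq_{\rho,y}$. This is a contradiction.
\end{proof}

Take $\pi$ as in the lemma, and put $\cE=\pi([N])$. If $i,j \le N$ and $\pi(i)=\pi(j)$, then (b) applied to $\xi_i-\xi_j$ gives $y_{\rho(i)}=y_{\rho(j)}$, so $\rho(i)=\rho(j)$. Thus $\rho=\phi \circ \pi$ on $[N]$ for some map $\phi \colon \cE \to \cK$. Given a polynomial in $(t_\alpha)_{\alpha \in \cE}$ that vanishes on $Z_\cE$, replace each $t_\alpha$ by some $\xi_i$ with $i \le N$ and $\pi(i)=\alpha$. Applying (b) to the result shows that the polynomial vanishes at $\phi^*y$. Hence $\phi^*y \in Z_\cE$.

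It remains to check that $(\cE,\phi)$ is good. Fix $\beta \in \cK$. If $\mu_\beta$ is finite, then $\pi$ maps the $\mu_\beta$ elements of $[N] \cap \rho^{-1}(\beta)$ into $\phi^{-1}(\beta)$, taking each value $\alpha$ at most $\lambda_\alpha$ times. This gives (G1). Now suppose $\mu_\beta=\infty$. By the choice of $s$, one of the $s$ blocks in $\rho^{-1}(\beta)$ is mapped by $\pi$ into $\{\alpha \in \phi^{-1}(\beta) \mid \lambda_\alpha=\infty\}$. This set is therefore non-empty, which gives (G1). The discriminant of the block divides $D$, so by (a) and Lemma~\ref{lem:jet}(b), $\pi$ takes each value $\alpha$ at most $e_\alpha$ times on the block. As the block has $d_\beta$ elements, (G2) follows. Thus $y \in \Theta(Z)$. \qed

\subsection{Sufficiency} \label{ss:suff}

Suppose that $(\cE,\phi)$ is good and $\phi^*y \in Z_\cE$. Let $f \in \fP(\lambda,e;Z)$, and let $\rho$ be a $\mu$-labeling. We must show that $f \in \fq_{\rho,y}$.

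Put $C=A[t_\alpha]_{\alpha \in \cE}$. For each $\beta \in \cK$ and $i \in \rho^{-1}(\beta)$, we define a monic polynomial $F_i \in C[x]$.
\begin{itemize}
\item If $\mu_\beta<\infty$, then by (G1) we can assign to each $i \in \rho^{-1}(\beta)$ an index $\alpha(i) \in \phi^{-1}(\beta)$, using each $\alpha$ at most $\lambda_\alpha$ times. Put $F_i=x-t_{\alpha(i)}$.
\item If $\mu_\beta=\infty$, put $F_i=\prod_{\phi(\alpha)=\beta,\ \lambda_\alpha=\infty}(x-t_\alpha)^{e_\alpha}$.
\end{itemize}
In both cases $\deg F_i \ge d_\beta$, since $d$ is reduced and (G2) holds.

Take the remainder of $f$ with respect to $F_\bullet$ over $C$. When specialized at any $z \in Z$, the $F_i$ satisfy the hypotheses of Lemma~\ref{lem:crt}. The coefficients of the remainder therefore vanish on the projection of $Z$, hence on $Z_\cE$, and hence at $\phi^*y$. At that point $F_i$ specializes to $(x-y_{\rho(i)})^{\deg F_i}$, which is divisible by $(x-y_{\rho(i)})^{d_{\rho(i)}}$. By (J1), we have $f \in \fq_{\rho,y}$. This completes the proof of Theorem~\ref{thm:contain}. \qed

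\subsection{Uniqueness} \label{ss:unique}

We now prove the last sentence of Theorem~\ref{thm:class}. By Lemma~\ref{lem:jet}(b), the ideal $\fP(\lambda,e;Z)$ contains $\Delta_J$ as soon as $\#J>\sum_\alpha e_\alpha$. An ideal $\fc R$ with $\fc$ prime contains no discriminant, so no ideal is of both kinds.

Suppose that $\fP(\lambda,e;Z)=\fP(\mu,d;Y)$, with $Z$ and $Y$ irreducible and closed. By \S\ref{ss:nec}, applied to the generic point of $Y$, there is a good pair $(\cE,\phi)$ with $\phi^*Y \subset Z_\cE$. By (G1), $\phi$ is surjective, so $\#\cK \le \#\cE \le \#\cI$. By symmetry $\#\cK=\#\cI$, so $\cE=\cI$ and $\phi$ is a bijection. Use $\phi$ to identify $\cK$ with $\cI$. Then $\mu \le \lambda$, $d \le e$, and $Y \subset Z$. Put $X=(\lambda,e;Z)$ and $X'=(\mu,d;Y)$, and abbreviate these three relations as $X' \le X$. This defines a partial order on triples with index set $\cI$, which is preserved by permutations of $\cI$. The same argument with the roles reversed gives $X \le \tau X'$ for some permutation $\tau$. Hence
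\[
X' \le X \le \tau X' \le \tau^2 X' \le \cdots.
\]
Since $\tau$ has finite order, this chain returns to $X'$, and so $X=X'$. The proof of Theorem~\ref{thm:class} is complete. \qed

\medskip

The classification of radical $\fS$-primes from \cite{svar}, which was an input to the original proof, now follows as a special case.

\begin{corollary}
The radical $\fS$-primes of $R$ are the ideals $\fc R$ and $\fP(\lambda,e;Z)$ of Theorem~\ref{thm:class} in which $e=1$ identically.
\end{corollary}

\begin{proof}
The ideal $\fP(\lambda,1;Z)$ consists of the polynomials vanishing at all the points $\pi^*z$ with $z \in Z$. By Lemma~\ref{lem:jet}(a), it is the radical of $\fP(\lambda,e;Z)$. By uniqueness, the two ideals agree only if $e=1$.
\end{proof}

\end{document}
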